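# Sparse, sign-consistent JL by sorting and stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof of Jagadeesan's dimension–sparsity tradeoff for sparse, sign-consistent Johnson–Lindenstrauss matrices. We center the columns and reveal them in decreasing order of the input's coordinate magnitudes. In this order an ordinary Chernoff argument works, provided it is stopped when the error first becomes large. The proof has explicit constants and gives a stronger theorem. In particular, it saves a factor of $\log\log(1/\delta)$ in the dimension, which matches the known lower bound for fixed small distortion.

## 1. Results and previous work

A matrix is *sign-consistent* if the nonzero entries in each column have the same sign. It has *sparsity* $s$ if each column has at most $s$ nonzero entries. Write $\|\cdot\|$ for the Euclidean norm. We want a random sign-consistent $m\times n$ matrix $A$ such that, for every $x\in\mathbb R^n$,

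$$
\mathbb P\big[(1-\varepsilon)\|x\|\le\|Ax\|\le(1+\varepsilon)\|x\|\big]>1-\delta. \tag{JL}
$$

We take $0<\varepsilon\le1$, since for larger $\varepsilon$ the zero matrix satisfies (JL).

**Theorem 1 (Jagadeesan [7, Theorem 4]).** *For $0<\delta<1$ and $e\le B\le1/\delta$, there is a distribution on sign-consistent matrices satisfying (JL) with*

$$
s=\Theta\big(\varepsilon^{-1}\log_B(1/\delta)\big),\qquad m=\Theta\big(B\varepsilon^{-2}\log_B^2(1/\delta)\big).
$$

### Previous proofs

Allen-Zhu, Gelashvili, Micali and Shavit [1] proved the case $B=e$ by enumerating colored multigraphs, extending the method of Kane and Nelson [8].

Jagadeesan [7] removed the enumeration and obtained the full tradeoff. Hers is the simplest complete proof I know of. It derives a moment inequality for Rademacher quadratic forms from decoupling and Khintchine's inequality. It then treats large and small coordinates separately, compares collision counts with binomial variables, and applies two moment theorems of Latała [9].

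Skorski's preprint [11] proposes a proof by moment generating functions, for $B=e$ only. Its central inequality is incorrect as stated, because it claims exponential tails from second-moment bounds on the random coefficients. For the form $Q\sigma_1\sigma_2$, with independent random signs and $Q\sim\mathrm{Bernoulli}(\alpha)$, it bounds the probability of exceeding $1/2$ by $\exp(-\Omega(\alpha^{-1/2}))$. The true probability is $\alpha/2$.

Without sign-consistency, short proofs are known [3, 4]. The direct Hanson–Wright approach to that problem loses a factor of $\log(1/\delta)$ in the sign-consistent setting [7].

### What is new

We analyze the construction used in [1, 7]. Let $s$ divide $m$. Column $j$ of $A$ is $\sigma_j\eta_j/\sqrt s$, where $\sigma_j$ is a uniform sign, $\eta_j\in\{0,1\}^m$ has exactly $s$ ones, and all the $\sigma_j$ and $\eta_j$ are independent. Either standard choice of $\eta_j$ may be used:

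- **Block:** split the rows into $s$ equal blocks and choose one row uniformly and independently from each.
- **Uniform:** choose a uniformly random set of $s$ rows.

**Theorem 2.** *Let $0<\varepsilon\le1$ and $K=\varepsilon m/s$. For every unit vector $x$,*

$$
\mathbb P\Big[\big|\|Ax\|^2-1\big|>\varepsilon\Big]\le 2\Big(\frac{8e}{K}\Big)^{\varepsilon s/4}+2e^{-K/4}.
$$

This gives Theorem 1 for the whole range of $B$, and also the following improvement.

**Corollary 3.** *In Theorem 1, with the same sparsity, one can take*

$$
m=\Theta\Big(\varepsilon^{-2}\,\big(B+\log(1/\delta)\big)\,\log_B(1/\delta)\Big).
$$

To my knowledge, both the proof and Corollary 3 are new. The only probabilistic tools are conditioning and Markov's inequality. The proof needs no decoupling, moment estimates, collision counts, or split into large and small coordinates.

The ingredients have precedents. The stopped Chernoff argument is the one behind Freedman's inequality [5]. Viewing a sign-consistent matrix as a centered matrix plus a rank-one term goes back to Rajan and Abbott [10]; see [1, Section 2]. Sorting the coordinates and using $|x_jx_k|\le x_j^2$ for $j<k$ appears in [7], in the treatment of the largest coordinates. The new observation is that this inequality controls every step of the column-by-column process. It is inequality (4) below.

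## 2. The proof

### Proof of Theorem 2

Assume $K>8e$, since otherwise the bound is trivial. Put

$$
\rho=\frac sm=\frac\varepsilon K,\qquad \lambda=\ln\frac K8,\qquad a=\frac{\varepsilon s}4,\qquad\text{so that}\qquad 2s\rho e^\lambda=a.
$$

**One column.** If $v\in[-1,1]^m$ has coordinate sum zero, then

$$
\mathbb E\,e^{\lambda\langle v,\eta_k\rangle}\le\exp\big(\rho e^\lambda\|v\|^2\big). \tag{1}
$$

Indeed, for the block choice the left side equals

$$
\prod_{\text{blocks }I}\Big(1+\rho\sum_{r\in I}(e^{\lambda v_r}-1)\Big)\le\exp\Big(\rho\sum_{r=1}^m(e^{\lambda v_r}-1)\Big),
$$

and the power series gives $e^{\lambda t}-1\le\lambda t+e^\lambda t^2$ for $|t|\le1$. A uniform $\eta_k$ is a block vector with its coordinates randomly permuted, so (1) holds for it too.

**Center.** Let $\mathbf 1$ be the all-ones vector. Set $y_j=\sigma_jx_j$ and $T=\sum_jy_j$. For $0\le k\le n$ define

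$$
V_k=\sum_{j\le k}y_j(\eta_j-\rho\mathbf 1),\qquad M_k=\sum_{j\le k}\langle y_jV_{j-1},\eta_j\rangle .
$$

Each vector $\eta_j-\rho\mathbf 1$ is orthogonal to $\mathbf 1$ and has squared norm $s(1-\rho)$. So $V_k\perp\mathbf 1$, and expanding the square gives

$$
\|V_k\|^2=s(1-\rho)\sum_{j\le k}x_j^2+2M_k. \tag{2}
$$

Since $\sqrt s\,Ax=V_n+\rho T\mathbf 1$, Pythagoras gives

$$
\|Ax\|^2-1=\frac{2M_n}{s}+\rho\,(T^2-1). \tag{3}
$$

We have $\mathbb Ee^{tT}=\prod_j\cosh(tx_j)\le e^{t^2/2}$, which yields Hoeffding's bound [6], $\mathbb P[T^2>K/2]\le2e^{-K/4}$. When $T^2\le K/2$, the last term of (3) has absolute value at most $\rho K/2=\varepsilon/2$. It therefore remains to show that $\mathbb P[|M_n|>a]\le2(8e/K)^a$. We show this for every fixed choice of the signs.

**Sort.** The columns are i.i.d., so we may assume that $|x_1|\ge\dots\ge|x_n|$. The entries of $\eta_j-\rho\mathbf 1$ lie in $[-1,1]$. Hence, for every outcome and every $k$,

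$$
\|y_kV_{k-1}\|_\infty\le\sum_{j<k}|x_k|\,|x_j|\le\sum_{j<k}x_j^2\le1. \tag{4}
$$

Thus, given $\eta_1,\dots,\eta_{k-1}$, inequality (1) applies to $v=\pm y_kV_{k-1}$.

**Stop.** Let $\tau$ be the first $k$ with $|M_k|>a$, or $\tau=n$ if there is none. Then

$$
M_\tau=\sum_{k=1}^nD_k,\qquad\text{where}\quad D_k=\begin{cases}\langle y_kV_{k-1},\eta_k\rangle&\text{if }\tau\ge k,\\ 0&\text{otherwise.}\end{cases}
$$

The event $\{\tau\ge k\}$ is determined by $\eta_1,\dots,\eta_{k-1}$. On this event, (2) gives $\|V_{k-1}\|^2\le s+2a\le2s$. So by (1),

$$
\mathbb E\big[e^{\pm\lambda D_k}\mid\eta_1,\dots,\eta_{k-1}\big]\le\exp\big(2s\rho e^\lambda x_k^2\big)=e^{ax_k^2}.
$$

Applying this for $k=n,\dots,1$ gives $\mathbb Ee^{\pm\lambda M_\tau}\le e^a$. By Markov's inequality,

$$
\mathbb P\big[|M_n|>a\big]\le\mathbb P\big[|M_\tau|>a\big]\le2e^{a-\lambda a}=2(8e/K)^a.\qquad\blacksquare
$$

### Proof of Theorem 1 and Corollary 3

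Take $s=\lceil24\,\varepsilon^{-1}\log_B(1/\delta)\rceil$, and let $m$ be any multiple of $s$ with

$$
K=\varepsilon m/s\ \ge\ 24\max\{B,\ln(1/\delta)\}. \tag{5}
$$

Since $8e<24$ and $\delta\le1/e$, the bound in Theorem 2 is at most $2\delta^6+2\delta^6<\delta$. This proves (JL), because $\big|\|Ax\|-1\big|\le\big|\|Ax\|^2-1\big|$.

For Theorem 1, take $m=s\lceil Bs\rceil$. Then $K\ge24B\ln(1/\delta)/\ln B$, and (5) follows from $\ln B\le\min\{B,\ln(1/\delta)\}$.

For Corollary 3, take the least multiple of $s$ satisfying (5).

In both cases every rounded quantity is at least $1$, so rounding costs only constant factors. $\blacksquare$

This completes the proof. Nothing below is needed for it.

## 3. Two consequences

**Optimal dimension.** For $\delta\le e^{-e}$, taking $B=\ln(1/\delta)$ in Corollary 3 gives

$$
m=\Theta\Big(\frac{\varepsilon^{-2}\log^2(1/\delta)}{\log\log(1/\delta)}\Big),\qquad s=\Theta\Big(\frac{\varepsilon^{-1}\log(1/\delta)}{\log\log(1/\delta)}\Big).
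$$

The smallest dimension obtained in [1, 7] is $\Theta(\varepsilon^{-2}\log^2(1/\delta))$.

For comparison, [1, Theorem 2] gives the following lower bound, with $\varepsilon_0$ an absolute constant. If $n^{-1/2}<\varepsilon<\varepsilon_0$, $\delta\le\varepsilon^{12}$, $n\ge1/\delta$ and $m\le O(n/\log(1/\varepsilon))$, then every sign-consistent distribution satisfying (JL) has

$$
m=\Omega\Big(\frac{\varepsilon^{-2}\log^2(1/\delta)}{\log(\varepsilon^{-2}\log(1/\delta))}\Big).
$$

In this range our dimension is therefore optimal up to a constant factor whenever $1/\varepsilon$ is at most a fixed power of $\log(1/\delta)$.

**Ordinary sparse JL.** Suppose instead that every nonzero entry has its own independent sign. Write column $j$ as $\xi_j/\sqrt s$, and set

$$
V_k=\sum_{j\le k}x_j\xi_j,\qquad M_k=\sum_{j\le k}\langle x_jV_{j-1},\xi_j\rangle .
$$

Inequality (1) holds for $\xi_k$ without the zero-sum condition, because $e^{\lambda v_r}$ is replaced by $\cosh(\lambda v_r)$ in its proof. Identities (2) and (3) hold with their $\rho$ terms deleted. The sorting and stopping steps are unchanged, so the failure probability is at most $2(8e/K)^{\varepsilon s/4}$.

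Thus $s=O(\varepsilon^{-1}\log_B(1/\delta))$ and $m=O(B\varepsilon^{-2}\log_B(1/\delta))$ suffice. This recovers the Kane–Nelson theorem [8] and the tradeoff that follows from Cohen's work [2].

## Appendix: other support distributions

Theorem 1 asserts the existence of a distribution, and Section 2 proves it for both standard ones. The analysis in [7] also allows any negatively correlated choice of supports. For completeness, here is a separate short argument in that generality. Its averaging with weights $x_i^2$ also appears in [11].

**Proposition 4.** *Let the supports $S_j$ of the $\eta_j$ be independent $s$-element sets with $\mathbb P[R\subseteq S_j]\le(s/m)^{|R|}$ for every set $R$ of rows. For every unit vector $x$ and every $\varepsilon>0$,*

$$
\mathbb P\Big[\big|\|Ax\|^2-1\big|\ge\varepsilon\Big]<5\,(1+m/s^2)^{-\varepsilon s/8}.
$$

*In particular, (JL) holds with $s=\lceil8\varepsilon^{-1}\log_B(5/\delta)\rceil$ and $m=\lceil Bs^2\rceil$.*

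*Proof.* Discard zero coordinates and assume $|x_1|\ge\dots\ge|x_n|>0$. Put $\beta=\ln(1+m/s^2)$ and $Q_{ij}=|S_i\cap S_j|$, and define

$$
L_i=\frac\beta2\sum_{j>i}\sigma_jx_jQ_{ij},\qquad W=\sum_i\sigma_ix_iL_i=\frac{\beta s}4\big(\|Ax\|^2-1\big).
$$

For $j\ne i$, the binomial theorem gives

$$
\mathbb E[e^{\beta Q_{ij}}\mid S_i]=\sum_{R\subseteq S_i}(m/s^2)^{|R|}\,\mathbb P[R\subseteq S_j]\le(1+1/s)^s\le e.
$$

For $|\theta|\le1$ and $z\ge0$ we have $\cosh(\theta z)\le1+\theta^2(e^z-1)/2$. Hence $\mathbb E[\cosh(\theta\beta Q_{ij})\mid S_i]\le e^{\theta^2}$. Given $S_i$, the summands of $L_i$ are independent. Taking $\theta=tx_j/2$ for each $j>i$ therefore gives

$$
\mathbb Ee^{tL_i}\le e^{t^2/4}\qquad\text{for }|t|\le2/|x_i|.
$$

Let $f_i(u)=x_i^{-2}\ln\cosh(x_iu)$. This function is even, is increasing on $[0,\infty)$, and satisfies $f_i(u)\le\min\{u^2/2,\ |u|/|x_i|\}$. For $u>0$, the choice $t=2f_i(u)/u$ thus has $t\le\min\{u,\ 2/|x_i|\}$, and

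$$
\mathbb P[|L_i|\ge u]\le2e^{t^2/4-tu}\le2e^{-3f_i(u)/2}.
$$

So $Y_i=e^{f_i(L_i)}$ satisfies $\mathbb P[Y_i\ge z]\le2z^{-3/2}$ for $z>1$. Integrating gives $\mathbb EY_i\le5$. By the weighted AM–GM inequality,

$$
H:=\prod_i\cosh(x_iL_i)=\prod_iY_i^{x_i^2}\le\sum_ix_i^2Y_i,
$$

and so $\mathbb EH\le5$.

Each $L_i$ involves only the signs $\sigma_j$ with $j>i$. Averaging over $\sigma_1,\sigma_2,\dots,\sigma_n$ in turn therefore gives $\mathbb E[e^{\pm W}/H]=1$. By Cauchy–Schwarz, $\mathbb Ee^{\pm W/2}\le\sqrt5$. Markov's inequality now bounds the probability in the statement by $2\sqrt5\,e^{-\beta\varepsilon s/8}$, and $2\sqrt5<5$. $\blacksquare$

## References

1. Z. Allen-Zhu, R. Gelashvili, S. Micali, N. Shavit. Sparse sign-consistent Johnson–Lindenstrauss matrices: compression with neuroscience-based constraints. *PNAS* 111 (2014). Numbering follows arXiv:1411.5383.
2. M. B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. *SODA* 2016.
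3. M. B. Cohen, T. S. Jayram, J. Nelson. Simple analyses of the sparse Johnson–Lindenstrauss transform. *SOSA* 2018.
4. D. Dadush, C. Guzmán, N. Olver. Fast, deterministic and sparse dimensionality reduction. *SODA* 2018.
5. D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3 (1975).
6. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
7. M. Jagadeesan. Simple analysis of sparse, sign-consistent JL. *APPROX/RANDOM* 2019, article 61. arXiv:1708.02966.
8. D. M. Kane, J. Nelson. Sparser Johnson–Lindenstrauss transforms. *J. ACM* 61 (2014).
9. R. Latała. Estimation of moments of sums of independent real random variables. *Ann. Probab.* 25 (1997).
10. K. Rajan, L. F. Abbott. Eigenvalue spectra of random matrices for neural networks. *Phys. Rev. Lett.* 97 (2006).
11. M. Skorski. Simple analysis of Johnson–Lindenstrauss transform under neuroscience constraints. arXiv:2008.08857 (2020).
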